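# Local monodromy from a single disc: a short proof of a theorem of Edwards and Hauenstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edwards and Hauenstein showed that a generic linear projection of an analytic germ has a well-defined local monodromy action. This action is a computable sub-action of the global one, and its orbits are the local irreducible components. We derive their theorem from one elementary lemma on loops in the product of a convex set and a disc. The product need not be small, so the lemma replaces both the Hamm–Lê theorem and the continuation argument of the original proof. We also correct the choice of loops in their algorithm.

## 1. Introduction

### Previous results

Brake, Hauenstein and Sommese [BHS] defined numerical local irreducible decompositions. Edwards and Hauenstein [EH] showed how to compute them, localizing a method of [HRS]. The main theorem of [EH] concerns a reduced, pure-dimensional germ. It says:

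- Every linear projection in a Zariski open set has a well-defined local monodromy action.
- For a proper projective representative whose critical locus has pure codimension one, this action is a sub-action of the global monodromy action and can be computed by numerical algebraic geometry.
- Its orbits correspond to the local irreducible components.

Their proof is the only one I know. It first applies the Zariski–Lefschetz theorem of Hamm and Lê [HL] repeatedly, to find generators in a small piece of a line. It then carries these generators out of the small ball, using parameter continuation [MS], functors into a category of group actions, and inverse limits.

The shortest proof I know of the local Lefschetz step is Saito's [Sa, Theorem 2.1]. It follows the Zariski–van Kampen pencil method (see [Sh]), using a fibration, its homotopy sequence, and Thom–Mather theory to compare neighbourhoods. Hamm [H] has recently proved semi-local versions using stratifications.

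### Statement

Let $\mathbf V$ be a reduced analytic germ at $0\in\mathbb C^N$ of pure dimension $d\ge1$, and let $p:\mathbb C^N\to\mathbb C^d$ be linear.

A *proper representative* is a pure $d$-dimensional representative $V$ of $\mathbf V$ that $p$ maps properly to a connected open set $Y\subset\mathbb C^d$. Its *branch set* $R\subset Y$ is the image of the critical locus, the set where $V\to Y$ is not locally biholomorphic. The group $\pi_1(Y\setminus R)$ acts on a fibre by monodromy.

A proper representative is *local* if $0$ is its only point over $0$. We then write $V_0,Y_0,R_0$ for $V,Y,R$, and $S$ for a fibre over a point outside $R_0$.

Take linear coordinates $(z,w)\in\mathbb C^{d-1}\times\mathbb C$. A *box* for a nowhere dense analytic set $R\subset Y$ is a product $B\times D\subset Y$, with $B$ convex and open and $D=\{|w|\le r\}$, such that
$$R\cap(B\times\partial D)=\emptyset .$$
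The box is *centred* if $0\in B$ and $R\cap(\{0\}\times D)\subset\{0\}$. Centred boxes exist: choose a $w$-axis whose germ is not contained in $R$, then a small $r$, then a small $B$.

**Theorem.** There is a nonempty Zariski open set $U$ of linear maps such that every $p\in U$ has local representatives and the following hold.

1. **Well-definedness.** For all sufficiently small connected open neighbourhoods $\Omega$ of $0$, the groups $\pi_1(\Omega\setminus R_0)$ induce the same permutation group $G$ on $S$. It does not depend on $V_0$.
2. **Orbits.** The orbits of $G$ correspond bijectively to the irreducible components of $\mathbf V$.
3. **Sub-action.** Let $V\to Y$ be any proper representative, and $B\times D$ any centred box for its branch set $R$. The image of $\pi_1((B\times D)\setminus R)$ in $\pi_1(Y\setminus R)$ preserves the subset $S$ of the fibre of $V$ and acts on it as $G$.
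4. **Computation.** With probability one, the path-tracking algorithm of §3 computes $S$ and generators of $G$.
5. **Uniqueness.** The action of $\pi_1(\Omega\setminus R_0)$ on $S$, including the acting group itself, is constant along a neighbourhood basis of polydiscs $\Omega$. Up to isomorphism it is the same for all $p\in U$.

Parts 1–4 give the main theorem of [EH]. Part 5 gives the stronger sense of "well defined" used in their Section 3.

### What is new

The main observation is that the pencil argument works in any box, and that a centred box of any size sees only the local monodromy. This removes the need to transport generators. We prove the pencil lemma by cutting a loop into short arcs. No Lefschetz theorem, Morse theory, stratification or homotopy exact sequence is used, and no result of [EH].

Parts 1–4 are proved in §§2–3. Part 5 is proved in §4; independence of the projection is only sketched in [EH].

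Section 5 shows that two auxiliary claims in [EH] are false. Straight loops in a distant slice need not give the local action, so our algorithm differs from theirs. Also, the local fundamental group need not inject into the global one. Thus "sub-action" has to refer to the induced permutations, as in part 3.

### Textbook facts

Besides covering spaces, the Nullstellensatz and elementary complex analysis, we use the following facts (see [C]).

**(F1)** The tangent cone of $\mathbf V$ is the common zero set of the lowest-order homogeneous parts $f^*$ of the functions $f$ vanishing on $\mathbf V$. It has dimension $d$. The maps $p$ whose kernel meets it only at $0$ form a nonempty Zariski open set, and each has arbitrarily small local representatives.

**(F2)** Let $Z$ be an analytic subset of an open set in $\mathbb C^M$, and let $Z\to Y$ be a proper holomorphic map to a connected manifold. Its fibres are finite, and outside a nowhere dense analytic subset of $Y$ it is a covering, possibly empty.

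Suppose also that $Z$ is nonempty of pure dimension $\dim Y$. Then the covering has $n\ge1$ sheets, and its total space is dense in $Z$. Every fibre has $n$ points counted with multiplicity, and symmetric polynomials in these points are holomorphic on $Y$. The branch set is analytic and consists of the points with fewer than $n$ distinct preimages.

**(F3)** Bounded holomorphic functions extend across a nowhere dense analytic subset of a connected manifold. The complement of such a subset is connected, and its fundamental group maps onto that of the manifold.

## 2. The slice lemma

Let $B\times D$ be a box for $R$. Put $X=(B\times D)\setminus R$, and let $X_z$ be its slice over $z\in B$.

The projection $R\cap(B\times D)\to B$ is proper. By (F2), each $X_z$ is a disc with finitely many punctures, and the punctures form a covering outside a nowhere dense analytic set $E\subset B$. Fix any such $E$, and call the points of $B\setminus E$ *good*. We use the convex set $B\times\{r\}\subset X$ as a base point.

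**Lemma 1.** For every good $z$, the map $\pi_1(X_z)\to\pi_1(X)$ is onto.

*Proof.* Let $H_z$ be the image. For $z$ near a good point, the punctures stay in fixed small disjoint discs, one in each. Hence the same loops in $D$ generate $\pi_1(X_z)$ for all these $z$. Changing $z$ moves these loops by a homotopy in $X$. So $H_z$ is locally constant on the connected set $B\setminus E$, and equals a single subgroup $H$.

Define a *cell* to be a product $W=A\times Q$ of convex, relatively open subsets of $B$ and $D$, together with a path $c$ in $D$ from $r$ to a point of $Q$, such that $A\times(Q\cup c)\subset X$. Cells cover $X$, because every slice is connected and $R$ is closed.

For $x=(z,w)\in W$, let $c_W(x)$ be the path in $X_z$ that follows $c$ and then goes straight to $w$. It depends continuously on $x$. Therefore, for any path $\alpha$ in $W$ from $x$ to $x'$, the loop $c_W(x)\,\alpha\,c_W(x')^{-1}$ is trivial in $\pi_1(X)$.

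Now cut any loop into arcs lying in cells $W_0,\dots,W_k$, where $W_0=W_k$ is a cell at the starting point with $c$ constant. Move each cut point $x_i\in W_{i-1}\cap W_i$ slightly, so that it lies over a good point. By the previous paragraph, the loop is homotopic to
$$\prod_{i=1}^k c_{W_{i-1}}(x_i)\,c_{W_i}(x_i)^{-1}.$$
Each factor lies in a good slice, so the product lies in $H$. ∎

**Corollary 2.** Suppose the box is centred. For every connected open neighbourhood $\Omega\subset B\times D$ of $0$, the map $\pi_1(\Omega\setminus R)\to\pi_1(X)$ is onto.

*Proof.* Choose a smaller closed disc $D'$ about $0$ with $\{0\}\times D'\subset\Omega$. For good $z$ close to $0$, we have $\{z\}\times D'\subset\Omega$, and all punctures of $X_z$ lie in the interior of $D'$. So $X_z$ deformation retracts onto a subset of $\Omega\setminus R$. Apply Lemma 1. ∎

## 3. Proof of parts 1–4

Let $p$ be any map as in (F1).

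**Part 1.** Fix a centred box for $R_0$ in $Y_0$. By Corollary 2, every connected open neighbourhood of $0$ inside this box induces the same permutation group as the box does. Two local representatives agree over a small neighbourhood of $0$, since both are proper and have only $0$ over $0$. ∎

**Part 2.** This is the classical symmetric-function argument. Take $V_0$ bounded and so small that $V_0=V_1\cup\dots\cup V_m$, where the $V_i$ are pure $d$-dimensional, represent the irreducible components, and meet pairwise in dimension less than $d$. Restrict everything over $\Omega$.

The orbits $O$ of $G$ correspond to the connected components $C_O$ of the covering over $\Omega\setminus R_0$. This covering is smooth, so the $V_i$ are disjoint in it. Hence each $V_i$ meets it in a nonempty union of components $C_O$. We must show that this union has only one member.

For a linear form $\lambda$ on $\mathbb C^N$, put
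$$P_{O,\lambda}(y,T)=\prod_{x\in C_O,\ p(x)=y}(T-\lambda(x)).$$
Its coefficients are bounded and holomorphic, so they extend to $\Omega$. The equations $P_{O,\lambda}(p(x),\lambda(x))=0$, for all $\lambda$, define an analytic set $Z_O$ whose part over $\Omega\setminus R_0$ is exactly $C_O$.

By density, the sets $Z_O$ cover $V_0$. So the irreducible germ of $V_i$ lies in a single $Z_O$. Every $C_{O'}$ has $0$ in its closure, so $C_{O'}\subset V_i$ forces $O'=O$. ∎

**Part 3.** Take $V_0$ to be a small open neighbourhood of $0$ in $V$, so that $R_0\subset R$. Let $\Omega$ be a small ball about $0$, and choose the base point in $\Omega\setminus R$. By (F3) and Corollary 2, both maps
$$\pi_1(\Omega\setminus R_0)\longleftarrow\pi_1(\Omega\setminus R)\longrightarrow\pi_1((B\times D)\setminus R)$$
are onto. A loop in $\Omega\setminus R$, lifted from a point of $S$, has the same lift in $V_0$ as in $V$. Hence all three groups preserve $S$ and induce $G$ on it. For any other base point in the box, transport $S$ along a path in $(B\times D)\setminus R$. ∎

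If no other point of $V$ over $0$ is critical, loops in a small $\Omega$ fix all the remaining sheets. In that case $G$ is a subgroup of the global monodromy group.

**Part 4.** Let $V\to Y$ be a proper representative, and choose generic coordinates $(z,w)$.

> **Algorithm.**
>
> 1. Choose $r>0$ so that $\{0\}\times D$ lies in $Y$ and contains no point of $R$ other than $0$.
> 2. Pick $v\in\mathbb C^{d-1}$ at random. Choose $\tau\in(0,1]$ so that, for $0\le t\le\tau$, the disc $\{tv\}\times D$ lies in $Y$ and its boundary misses $R$.
> 3. Compute the fibre over $b=(\tau v,r)$. Track it along the segments $b\to(0,r)\to(0,0)$. Let $S$ be the set of starting points whose paths end at $0\in\mathbb C^N$.
> 4. Track $S$ around generating loops of the punctured disc $(\{\tau v\}\times D)\setminus R$, one for each puncture. Return the resulting permutations and the orbits of the group they generate.

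To prove correctness, let $B^*$ be the open set of those $z$ for which $\{z\}\times D$ lies in $Y$ and has boundary disjoint from $R$. By (F2), the punctures form a covering outside a nowhere dense analytic set $E\subset B^*$, which does not depend on $v$. This set has real codimension at least two, so the real rays from $0$ through its nonzero points fill a set of measure zero. Thus $\tau v\notin E$ with probability one.

A thin convex neighbourhood $B$ of the segment $[0,\tau v]$ gives a centred box. By Lemma 1, the loops of step 4 generate $\pi_1((B\times D)\setminus R)$. The path of step 3 stays in the box and avoids $R$ before its endpoint. A lift of this path tends to $0$ exactly when it eventually lies in $V_0$. So step 3 finds $S$, and parts 3 and 2 show that the output is correct. ∎

*Finding $r$ and $\tau$.* These numbers come from data that [EH] already compute. In their setting, the critical locus has pure dimension $d-1$ and is proper over the $z$-space. For a reduced complete intersection $f=0$, it is given by $f=\det J(f,p)=0$.

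Solve for the critical points over $z=v$, and track them over $z=tv$ as $t\to0$, deflating multiple components as usual [SW]. By the same ray argument, with probability one these paths account for all the branch points $w_j(t)$ of all these slices. Now take:

- $r$ smaller than every nonzero $|w_j(0)|$;
- $\tau$ such that no $w_j(t)$ with $t\le\tau$ has modulus $r$.

If $Y\ne\mathbb C^d$, also keep the discs inside $Y$. No other smallness condition is required.

## 4. Proof of part 5

To compare the acting groups themselves, we need a criterion for injectivity. It is a form of van Kampen's description of the relations, and it follows from the same cells.

**Lemma 3.** In the setting of §2, let $B'\subset B$ be a convex open subset of a complex affine subspace, with $B'\not\subset E$. Put $X'=X\cap(B'\times D)$. If $\pi_1(B'\setminus E)\to\pi_1(B\setminus E)$ is onto, then $\pi_1(X')\to\pi_1(X)$ is an isomorphism.

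*Proof.* The map is onto by Lemma 1. We construct a left inverse. Put $\Pi=\pi_1(X')$.

Keeping loops in $D$ fixed identifies the groups $\pi_1(X_z)$ of nearby good slices. Hence the sets $\operatorname{Hom}(\pi_1(X_z),\Pi)$ form a covering space of $B\setminus E$. The maps $\rho_z:\pi_1(X_z)\to\Pi$ induced by inclusion form a section over $B'\setminus E$. Its value at a point is fixed by $\pi_1(B'\setminus E)$, hence by $\pi_1(B\setminus E)$. So it extends to a section $\rho_z$ over $B\setminus E$.

For two cells $W,W'$ that meet, put
$$g_{WW'}=\rho_z\big(c_W(x)\,c_{W'}(x)^{-1}\big),\qquad x=(z,w)\in W\cap W',\quad z\notin E.$$
This is locally constant in $x$. It is therefore constant, because $W\cap W'$ is a product of convex sets and remains connected when the part over $E$ is removed.

On triple overlaps, $g_{WW'}g_{W'W''}=g_{WW''}$. So multiplying these elements along a chain of cells covering a loop defines a homomorphism $\pi_1(X)\to\Pi$. On a good slice over $B'$ it equals $\rho_z$. By Lemma 1 that slice generates $\Pi$, so we have a left inverse. ∎

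We apply this with $p$ as an extra variable. Step 2 below uses iterated discriminants, a device from Zariski's theory of equisingularity (see [P]).

Call a function holomorphic near $U\times\{0\}\subset U\times\mathbb C^k$ *regular in $p$* if its Taylor coefficients at $0\in\mathbb C^k$ are rational functions of $p$ without poles in $U$. This property will make the final set $U$ Zariski open in the algebraic sense.

**Step 1: a discriminant regular in $p$.** Choose $f_1,\dots,f_s$ vanishing on $\mathbf V$ whose forms $f_j^*$ define the tangent cone. Choose a nonzero polynomial $q(p)$ that vanishes whenever $\ker p$ meets this cone outside $0$.

By the Nullstellensatz, after replacing $q$ by a power, there is an $e$ such that every $q(p)x_i^e$ lies in the ideal of $\mathbb C[p,x]$ generated by the $f_j^*(x)$ and the coordinates of $p(x)$. Evaluate these identities at $x/|x|$, where $x$ lies in a fixed representative $V$ and $0<|x|\le\varepsilon_0$, with $\varepsilon_0$ small. There $f_j^*(x/|x|)=O(|x|)$. For suitable constants $\kappa,l>0$ we obtain
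$$2\varepsilon(p)\le |x|+\frac{|p(x)|}{|x|},\qquad\text{where }\ \varepsilon(p)=\frac{\kappa\,|q(p)|}{(1+\|p\|)^{l}}<\varepsilon_0 .$$
In particular, $|p(x)|\ge\varepsilon(p)|x|$ whenever $x\in V$ and $|x|\le\varepsilon(p)$.

Put $U=\{q\neq0\}$. It follows that $(p,x)\mapsto(p,p(x))$ is a proper map
$$\{(p,x)\in U\times V:\ |x|<\varepsilon(p),\ |p(x)|<\varepsilon(p)^2\}\longrightarrow\{(p,y):\ |y|<\varepsilon(p)^2\}.$$
For each $p$ it restricts to a local representative. Let $n$ be its degree and $\mathcal R$ its branch set.

For a linear form $\lambda$, put $\Delta_\lambda(p,y)=\prod_{i\ne j}\lambda(x^{(i)}-x^{(j)})$, where $x^{(1)},\dots,x^{(n)}$ is the fibre. This function is holomorphic and bounded. By Cauchy's estimates, its coefficient of $y^\alpha$ is $O(\varepsilon(p)^{-2|\alpha|})$. Multiplied by $q^{2|\alpha|}$, this coefficient extends across $\{q=0\}$ with polynomial growth, so it is a polynomial. Thus $\Delta_\lambda$ is regular in $p$.

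Fix more than $(N-1)\binom n2$ forms $\lambda$ in general position. Any $n$ distinct points are separated by one of them, so $\mathcal R$ is the common zero set of their $\Delta_\lambda$. Let $\delta_d$ be the product of those $\Delta_\lambda$ that are not identically zero.

**Step 2: iterated discriminants.** Suppose that $\delta_k(p,y_1,\dots,y_k)\not\equiv0$ is regular in $p$. Write $z=(y_1,\dots,y_{k-1})$ and $w=y_k$. After a linear change of $y_1,\dots,y_k$, and after shrinking $U$ to a smaller Zariski open set,
$$\delta_k(p,0,w)=a(p)w^{\nu_k}+O(w^{\nu_k+1}),\qquad a(p)\neq0\text{ on }U.$$

Let $s_j(p,z)$ be the sum of the $j$th powers of the $\nu_k$ small zeros of $\delta_k(p,z,\cdot)$. By the residue theorem, $s_j$ is holomorphic and
$$\partial_z^\alpha s_j(p,0)=\operatorname{Res}_{w=0}\ w^j\,\partial_z^\alpha(\partial_w\delta_k/\delta_k)\big|_{z=0}.$$
The right side is a polynomial in $1/a$ and the Taylor coefficients of $\delta_k$. So $s_j$ is regular in $p$.

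Let $\delta_{k-1}=\det(s_{i+j})_{0\le i,j<m}$, with $m\ge0$ the largest size for which this determinant is not identically zero. It is again regular in $p$. The matrix factors as $M\operatorname{diag}(\mu)M^{T}$, where $M$ is a Vandermonde matrix of the distinct zeros and $\mu$ lists their multiplicities. Hence there are at most $m$ distinct zeros, and exactly $m$ where $\delta_{k-1}\ne0$.

By Rouché's theorem, the zeros of $\delta_k$ therefore form a covering over $\{\delta_{k-1}\ne0\}$, and the zeros of any factor of $\delta_k$ form a subcovering. In particular $\mathcal R$, an intersection of such subcoverings, is a covering over $\{\delta_{d-1}\neq0\}$.

Do this for $k=d,\dots,1$, and remove the zeros of $\delta_0$ from $U$. This is the final $U$. For $p\in U$, none of the germs $\delta_k(p,\cdot)$ is zero. In particular, the local representative of $p$ has degree $n$, and its branch set is the part of $\mathcal R$ over $p$.

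**Step 3: comparison.** Fix $p_0\in U$. Choose small discs $D_d,\dots,D_1$, in this order, and then a small ball $U_0$ about $p_0$. Let $P_k$ be the interior of $D_1\times\dots\times D_k$. We make these choices so that, over each point of $U_0\times P_{k-1}$, the function $\delta_k$ has exactly $\nu_k$ zeros in $D_k$, counted with multiplicity, and none on $\partial D_k$.

For any $p\in U_0$, the same procedure with $p$ fixed gives arbitrarily small discs $D_k'\subset D_k$ and polydiscs $P'_k$. Over $\{p\}\times P'_{k-1}$, all $\nu_k$ zeros lie inside $D_k'$. So, over this set, replacing $D_k$ by $D'_k$ does not change the fundamental groups below. Neither does passing to interiors.

Put
$$B=U_0\times P_{d-1},\qquad B'=\{p\}\times P'_{d-1},\qquad E=\{\delta_{d-1}=0\}.$$
We claim that $\pi_1(B'\setminus E)\to\pi_1(B\setminus E)$ is onto. If $d=1$, then $E$ is empty and the target is trivial. If $d\ge2$, apply Lemma 1 to $E$ in the box $(U_0\times P_{d-2})\times D_{d-1}$, using a slice over a point of $\{p\}\times P'_{d-2}$ where $\delta_{d-2}\ne0$.

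Lemma 3 now shows that inclusion induces an isomorphism
$$\pi_1\big((\{p\}\times P'_d)\setminus\mathcal R\big)\ \xrightarrow{\ \sim\ }\ \pi_1\big((U_0\times P_d)\setminus\mathcal R\big).$$
It respects the actions on the fibre, since one covering is the restriction of the other. The right side depends on neither $P'_d$ nor $p\in U_0$. So the action is constant along a neighbourhood basis, and its isomorphism class is locally constant in $p$. Since $U$ is connected, part 5 follows. ∎

*Comparison of definitions.* Two neighbourhood bases along which inclusions induce isomorphisms give the same action, as one sees by interlacing them. The small balls used in [EH] form such a basis, by the local conic structure theorem [BV]. That theorem serves only to match the two definitions.

## 5. Two corrections

Both examples concern Theorem 3.25 of [EH] and its proof. The projection is $(x,z,w)\mapsto(z,w)$.

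**Straight loops in a distant slice can fail.** In [EH], a *basic loop* runs straight from the base point to a branch point, circles it, and returns. It is claimed there that, in every slice along a limiting path, basic loops around the branch points that tend to $0$ give the local action. Consider
$$V:\ 3x^2-2x^3=g,\qquad g=z^2+w^2 .$$
The cubic has critical values $0$ and $1$. Over the slit $g$-plane $\mathbb C\setminus[1,\infty)$, it splits into a double cover containing $x=0$ and one far sheet containing $x=3/2$. Crossing the slit exchanges the far sheet with a sheet of the double cover.

Take the path $\gamma(t)=t\,(3/5,\ 2+3i/5)$. Then $g(\gamma(t))=t^2(4+12i/5)$ avoids the slit, so $S$ consists of the two sheets of the double cover. The branch points in the slice through $\gamma(t)$ are
$$w=\pm 3it/5\qquad\text{and}\qquad w=\pm\sqrt{1-9t^2/25}.$$

At $t=1$, the preimage of the slit is the set of real $w$ with $|w|\ge4/5$. The segment from $2+3i/5$ to the local branch point $-3i/5$ crosses it once, transversally, at $w=1$. So this basic loop exchanges a point of $S$ with the far sheet, and does not even preserve $S$. The failure persists under small changes of the choices, so genericity does not remove it. Our algorithm avoids it by keeping its loops inside a centred box.

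**The local fundamental group need not inject.** Consider
$$V:\ x^2=f,\qquad f=w^2-z^2(1-z).$$
The branch curve $f=0$ has a node at $0$. The local group is $\mathbb Z^2$, with basis the meridians $a,b$ of the two branches.

As $z$ increases from $0$ to $1$, the two punctures $\pm z\sqrt{1-z}$ stay real and then merge at a smooth point of the curve. The complement near that point has group $\mathbb Z$, so $a=b$ in $\pi_1(\mathbb C^2\setminus R)$.

The same happens for the proper projections $(z-\alpha x,\ w-\beta x)$ with $\alpha\ne0$ and $\alpha,\beta$ small. Their discriminants tend to $4f$ and keep a node at $0$, and the compact homotopy from $a$ to $b$ still avoids their zeros. So injectivity fails on a Euclidean open set of projections, which meets every nonempty Zariski open set.
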